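\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cnj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cla}{Claim}[section]
\theoremstyle{definition}
\newtheorem{case}{Case}
\newcommand{\ora}{\overrightarrow}
\newcommand{\ola}{\overleftarrow}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{Hamiltonian cycles in $\frac32$-tough $P_5$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is $P_5$-free if no five of its vertices induce a path. Every $2K_2$-free graph has this property. Ota and Sanka proved that $2$-tough $2K_2$-free graphs of order at least three are Hamiltonian, and Chen, Fan and Liu recently lowered the constant to $\frac32$. We prove that $\frac32$ suffices for the whole class of $P_5$-free graphs. This confirms Chv\'atal's toughness conjecture for $P_5$-free graphs, with the best possible constant.
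\end{abstract}

\section{Introduction}

Write $\omega(G)$ for the number of components of a graph $G$. Following Chv\'atal \cite{Chv}, we call $G$ \emph{$t$-tough} if every $S\subseteq V(G)$ with $\omega(G-S)\ge2$ satisfies $|S|\ge t\,\omega(G-S)$. A Hamiltonian graph is necessarily $1$-tough, and Chv\'atal conjectured a weak converse.

\begin{cnj}[Chv\'atal \cite{Chv}]\label{cnj}
For some constant $t_0$, all $t_0$-tough graphs of order at least three are Hamiltonian.
\end{cnj}

The conjecture remains open, and examples of Bauer, Broersma and Veldman \cite{BBV} rule out every $t_0<\frac94$. It has been verified in a number of graph classes; see the survey \cite{BBS}. For instance, one may take $t_0=1$ for $P_4$-free graphs (Jung \cite{Jung}), $t_0=\frac32$ for split graphs (Kratsch, Lehel and M\"uller \cite{KLM}), and $t_0=2$ for chordal graphs (Chen and Tang \cite{CT}). Here \emph{$H$-free} means having no induced copy of $H$, and $P_k$ is the path on $k$ vertices.

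Split graphs are $2K_2$-free. For $2K_2$-free graphs, Broersma, Patel and Pyatkin \cite{BPP} obtained $t_0=25$ and Shan \cite{Shan} obtained $t_0=3$. Two further improvements followed, the second answering a question raised with the first.

\begin{thm}[Ota and Sanka \cite{OS}]\label{thm:OS}
All $2$-tough $2K_2$-free graphs of order at least three are Hamiltonian.
\end{thm}

\begin{thm}[Chen, Fan and Liu \cite{CFL}]\label{thm:CFL}
All $\frac32$-tough $2K_2$-free graphs of order at least three are Hamiltonian.
\end{thm}

Three linear forests on five vertices contain an induced $2K_2$, namely $P_2\cup P_3$, $2P_2\cup P_1$ and $P_5$. Conjecture \ref{cnj} holds with $t_0=15$ when the first is forbidden \cite{Shan2}, and with $t_0=11$ when the second is forbidden \cite{ST}. To our knowledge, no constant was known for $P_5$. Our main theorem gives the optimal one.

\begin{thm}\label{thm:main}
All $\frac32$-tough $P_5$-free graphs of order at least three are Hamiltonian.
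\end{thm}

Theorem \ref{thm:main} contains Theorems \ref{thm:OS} and \ref{thm:CFL}, and its proof uses neither. The constant cannot be lowered, because there are non-Hamiltonian split graphs with toughness arbitrarily close to $\frac32$ \cite{Chv}.

The same induction bounds the least number $p(G)$ of disjoint paths covering $V(G)$. The result is an analogue of Jung's formula \cite{Jung} for this number in $P_4$-free graphs. Put
\[h(G)=\max_{S\subseteq V(G)}\bigl(3\,\omega(G-S)-2|S|\bigr).\]

\begin{thm}\label{thm:path}
Every nonempty $P_5$-free graph $G$ satisfies $2p(G)+1\le h(G)$.
\end{thm}

Equality holds for a complete graph of odd order with a pendant edge attached at each vertex.

Theorem \ref{thm:main} fails for $P_7$-free graphs, as a construction in the manner of \cite{BBV} shows. Take five copies of the graph formed by a path $a'abb'$, a vertex $p$ adjacent to all four of its vertices, and a vertex $q$ adjacent to $a,b,p$. Make the ten copies of $p$ and $q$ a clique, and add two vertices adjacent to all others. An induced path has at most six vertices, and every cutset $S$ satisfies $|S|\ge2+\frac32(\omega(G-S)-1)$. In a Hamiltonian cycle, some copy would send no edge to the two added vertices. The cycle would then contain $aa'pb'b$ and close up within that copy, which is impossible. Thus only one path is left undecided.

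\begin{prob}
Does Theorem \ref{thm:main} hold for $P_6$-free graphs?
\end{prob}

In Section \ref{sec:max} we show that an edge-maximal non-Hamiltonian $P_5$-free graph is chordal apart from some simple pieces. This part does not involve toughness. It uses P\'osa's rotations \cite{Posa}, and it completes neighborhoods in the spirit of Ryj\'a\v cek's closure \cite{Ryj}. In Section \ref{sec:proof} we find a clique through which the rest of the graph can be linked into one cycle.

Several ingredients have counterparts in recent work. Chen, Fan and Liu \cite{CFL} compare neighborhoods in a maximum independent set of a $2K_2$-free graph, and their Lemma 2.4 is the case of our token argument in which all components are single vertices. Chen and Tang \cite{CT} use Hall's theorem to share a well-chosen clique of a chordal graph among the components that it leaves.

\section{Terminology}

All graphs are finite and simple. Unless another graph is named, adjacency, neighborhoods and induced paths refer to $G$. For $A\subseteq V(G)$, let $N(A)$ be the set of vertices outside $A$ with a neighbor in $A$, and let $N[A]=A\cup N(A)$. A vertex $x\notin A$ is \emph{complete} to $A$ if $A\subseteq N(x)$, \emph{anticomplete} to $A$ if $A\cap N(x)=\emptyset$, and \emph{mixed} on $A$ otherwise. The set of vertices complete to $A$ is $N^*(A)$. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. A vertex is \emph{universal} if it is adjacent to all other vertices.

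We call $A$ \emph{connected} if $G[A]$ is nonempty and connected, and we identify components with their vertex sets. We write $p(A)$ and $h(A)$ for $p(G[A])$ and $h(G[A])$. Note that $h(A)\ge3$ when $A\neq\emptyset$. A graph is \emph{chordal} if it has no induced cycle of length at least four. A \emph{linear forest} is a graph whose components are paths, possibly with one vertex.

On an oriented path or cycle $P$, the vertices just after and just before $x$ are $x^+$ and $x^-$, and $T^{\pm}=\{x^\pm\mid x\in T\}$. The path from $x$ to $y$ along $P$ is $x\ora{P}y$ if it follows the orientation, and $x\ola{P}y$ if it runs against it. Juxtaposition denotes concatenation.

\section{Maximal non-Hamiltonian $P_5$-free graphs}\label{sec:max}

We begin with a standard fact about rotations.

\begin{obs}\label{obs:rot}
Let $H$ be a non-Hamiltonian graph of order at least three, let $P$ be a Hamiltonian path of $H$ from $u$ to $v$, and let $T\subseteq N_H(u)\cap N_H(v)$.
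\begin{enumerate}[$(1)$]
\item For each $t\in T$, there is a Hamiltonian path of $H$ from $u$ to $t^+$.
\item The sets $T^+\cup\{u\}$ and $T^-\cup\{v\}$ are independent in $H$.
\item If $s,t\in T$ and $s$ equals or precedes $t$, then $s^-t^+\notin E(H)$.
\end{enumerate}
\end{obs}
\begin{proof}
The path $u\ora{P}tv\ola{P}t^+$ gives (1), and so $ut^+\notin E(H)$. If $s$ precedes $t$, an edge $s^+t^+$ would give the Hamiltonian cycle $u\ora{P}sv\ola{P}t^+s^+\ora{P}tu$. By symmetry, (2) follows. An edge $s^-t^+$ would give the Hamiltonian cycle $u\ora{P}s^-t^+\ora{P}vs\ora{P}tu$.
\end{proof}

The rest of this section proves the following proposition.

\begin{prop}\label{prop:cells}
Let $G$ be a non-Hamiltonian $P_5$-free graph of order at least three, and suppose that every $P_5$-free graph obtained from $G$ by adding one or more edges is Hamiltonian. Then $G$ has a family of at least two pairwise anticomplete connected sets, called \emph{cells}, with the following properties. Here $V_0$ is the set of vertices in no cell.
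\begin{enumerate}[$(1)$]
\item $N(L)$ is a clique for every cell $L$, and $G[V_0]$ is chordal.
\item Let $L$ be a cell with $|L|\ge2$. Every vertex of $L$ is an end of a Hamiltonian path of $G[L]$. Moreover, there is $u\in N(L)$ such that, with $X=N(u)\cap L$, the graph $G[L\setminus X]$ has $|X|$ components, and each vertex of $L\setminus X$ is joined to some vertex of $X$ by a Hamiltonian path of $G[L]$.
\end{enumerate}
\end{prop}

Fix a maximum independent set $I$ of $G$. Put $I(t)=N(t)\cap I$ for $t\notin I$, and $I(t)=\{t\}$ for $t\in I$. These sets are nonempty. For a set $Y$, put $I(Y)=\bigcup_{t\in Y}I(t)$.

\begin{obs}\label{obs:I}
\begin{enumerate}[$(1)$]
\item Every independent set $Y$ satisfies $|Y|\le|I(Y)|$.
\item If $s$ and $t$ are nonadjacent, then $I(s)$ and $I(t)$ are disjoint or nested.
\end{enumerate}
\end{obs}
\begin{proof}
The set $(I\setminus I(Y))\cup Y$ is independent, which gives (1). If (2) fails, take $a\in I(s)\setminus I(t)$, $b\in I(s)\cap I(t)$ and $c\in I(t)\setminus I(s)$. Then $asbtc$ is an induced $P_5$.
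\end{proof}

Let $G^I$ arise from $G$ by joining every two vertices that have a common neighbor in $I$. No added edge has an end in $I$. For nonempty $X\subseteq I$, put
\[R(X)=\{t\in V(G)\mid I(t)\subseteq X\},\]
and call $t$ \emph{large} (for $X$) if $I(t)\supsetneq X$. We call $X$ \emph{critical} if some non-Hamiltonian graph $H$ with $G\subseteq H\subseteq G^I$ has a Hamiltonian path with both ends complete to $X$, but has none with both ends large.

In Claims \ref{c:normal}--\ref{c:apart}, we fix a critical set $X$ and such a graph $H$, and we put $m=|X|$ and $R=R(X)$. By Observation \ref{obs:I}(1),
\begin{equation}\label{eq:R}
\text{$R$ contains no independent set of size $m+1$.}
\end{equation}
An oriented Hamiltonian path of $H$ is \emph{normal} if its first vertex is large and its last vertex is complete to $X$.

A normal path exists. To see this, take a Hamiltonian path of $H$ with both ends complete to $X$, and suppose that its first vertex $u$ is not large. Then $I(u)=X$. Since $X^+\cup\{u\}$ is independent, \eqref{eq:R} gives $x\in X$ with $x^+\notin R$. By Observation \ref{obs:I}(2), $x^+$ is large, and Observation \ref{obs:rot}(1) gives a normal path from $x^+$ to $u$.

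Let $P$ be an arbitrary normal path, and write
\[P=S_0x_1S_1x_2\cdots x_mS_m,\qquad X=\{x_1,\dots,x_m\},\]
where $S_i$ is a path from $y_i$ to $z_i$. Each $S_i$ is nonempty, and $y_i,z_i\notin I$. Put $u=y_0$, $v=z_m$, $Y=\{y_1,\dots,y_m\}$ and $x_{m+1}=x_1$. As $v$ is not large, $I(v)=X$. Let
\[Z=x_1S_1\cdots x_mS_mx_1,\]
which is a cycle of $H$ or a single edge. Call $t$ \emph{terminal} if $H$ has a Hamiltonian path from $u$ to $t$. A terminal vertex is not large and does not lie in $N[u]$.

\begin{cla}\label{c:normal}
The vertex $z_0$ is large, and $y_i,z_i\in R\setminus N(u)$ for $i\ge1$. The set $Y$ is independent and contains a vertex $y$ with $I(y)=X$.
\end{cla}
\begin{proof}
By Observation \ref{obs:rot}, $Y$ is an independent set of terminal vertices. For distinct $i,j\ge1$, the sets $I(y_i)$ and $I(y_j)$ meet, since otherwise $y_ix_iux_jy_j$ is an induced $P_5$. Hence these sets form a chain. The largest contains $X$, and so equals $X$. Thus $Y\subseteq R$.

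By Observation \ref{obs:rot}(3), $Y\cup\{z_0\}$ is independent, so $z_0\notin R$. Since $x_1\in I(z_0)$, comparison with a vertex $y\in Y$ having $I(y)=X$ shows that $z_0$ is large.

For $i\ge1$, the path $S_0x_{i+1}\ora{Z}z_i$ now shows that $z_i$ is terminal. Also $z_i\notin N(v)$ by Observation \ref{obs:rot}(2), and $x_{i+1}\in I(z_i)$. So $I(z_i)$ and $I(v)=X$ are nested, and $z_i\in R$.
\end{proof}

Fix $w_0\in I(u)\setminus X$. A vertex $t\notin N[u]$ is \emph{far} if $I(t)\cap I(u)=\emptyset$. A vertex $t\notin N[u]$ is \emph{crossing} if it is not far, not large and not in $R$. A vertex is \emph{low} if it is crossing or lies in $R\setminus X$. Every terminal vertex is therefore far or low.

\begin{cla}\label{c:types}
\begin{enumerate}[$(1)$]
\item Adjacent vertices $a,b\in R\setminus N(u)$ satisfy $I(a)=I(b)$.
\item A crossing vertex $t$ satisfies $t\notin I$ and $I(t)\subseteq I(u)$. It is adjacent to every $y\in R\setminus N(u)$ with $I(y)=X$.
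\item No edge of $H$ joins a far vertex to a low vertex.
\end{enumerate}
\end{cla}
\begin{proof}
(1) If $x\in I(a)\setminus I(b)$, then $w_0uxab$ is an induced $P_5$.

(2) The vertices of $I\setminus N(u)$ are far, so $t\notin I$. As $t$ is neither far nor large, Observation \ref{obs:I}(2) gives $I(t)\subseteq I(u)$. There are $x\in X\setminus I(t)$ and $w\in I(t)\setminus X$. Then $yxuwt$ is an induced $P_5$ unless $yt\in E(G)$.

(3) Suppose that $fr\in E(H)$ with $f$ far and $r$ low. Since $I(r)\subseteq I(u)$, the sets $I(f)$ and $I(r)$ are disjoint. Thus $fr\in E(G)$ and $f\notin I$. Take $w_1\in I(f)$ and $w\in I(r)$. If $ru\in E(G)$, then $r\in R$ and $w_1fruw_0$ is an induced $P_5$. Otherwise $w_1frwu$ is one.
\end{proof}

\begin{cla}\label{c:S0}
The path $S_0$ contains no low vertex.
\end{cla}
\begin{proof}
Suppose that $r$ is the last low vertex on $S_0$. Since $z_0$ is large, $r^+$ lies on $S_0$. By \eqref{eq:R} or Claim \ref{c:types}(2), $r$ has a neighbor $y_i\in Y$. The path $u\ora{P}ry_i\ora{Z}x_iz_0\ola{P}r^+$ shows that $r^+$ is terminal. By Claim \ref{c:types}(3), $r^+$ is low, a contradiction.
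\end{proof}

\begin{cla}\label{c:reverse}
For $i\ge1$ we have $z_i\in N[y_i]$ and $I(z_i)=I(y_i)$. Hence reversing any of $S_0,\dots,S_m$ within $P$ gives a normal path.
\end{cla}
\begin{proof}
We use induction on $i$. For $j>i$, the vertices $z_i$ and $y_j$ are nonadjacent by Observation \ref{obs:rot}(3). For $1\le j<i$, we may reverse $S_j$, and then they are nonadjacent by Observation \ref{obs:rot}(2). So \eqref{eq:R} gives $z_i\in N[y_i]$, and Claim \ref{c:types}(1) gives $I(z_i)=I(y_i)$. The path $S_0$ can be reversed because $z_0$ is large.
\end{proof}

\begin{cla}\label{c:Z}
We have $V(Z)=R$, and no vertex is crossing. The set $L=R$ has the properties in Proposition \ref{prop:cells}$(2)$, with the present $u$ and $X$. The map $t\mapsto I(t)$ is constant on each component of $G[R\setminus X]$, and takes the value $X$ on at least one.
\end{cla}
\begin{proof}
Fix $i\ge1$. We show, moving along $S_i$, that its edges lie in $G$ and that each of its vertices $a$ satisfies
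\begin{equation}\label{eq:a}
a\in R\setminus N(u),\qquad I(a)=I(y_i),\qquad N(a)\cap(Y\setminus\{y_i\})=\emptyset.
\end{equation}
This holds for $a=y_i$. Suppose that it holds for $a\ne z_i$, and let $t=a^+$. The path $S'=a\ola{P}y_iz_i\ola{P}t$ spans $V(S_i)$, and $a$ is adjacent to $x_i$ and $x_{i+1}$. Hence
\[P'=S_0x_{i+1}\ora{Z}x_iS'\]
is a Hamiltonian path of $H$. Thus $t$ is terminal, and it is low by Claim \ref{c:types}(3).

Suppose that $t$ is crossing, and take $w\in I(t)\setminus X$. Then $w$ is adjacent to both ends of $P'$, so its successor $t'$ on $P'$ is terminal. As $w\in I(t')$, the vertex $t'$ is neither far nor in $R$, and so it is crossing. The edge $wt'$ is not $y_iz_i$ and has no end in $X$. It therefore lies in some $S_j$, and $j\ge1$ by Claim \ref{c:S0}. Reversing $S_j$ if necessary, we obtain a normal path $P''$ from $u$ to some $v''$ on which $w$ follows $t'$. By Claim \ref{c:types}(2), $t'v''\in E(G)$. Then $u\ora{P''}t'v''\ola{P''}wu$ is a Hamiltonian cycle of $H$, a contradiction.

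Hence $t\in R\setminus N(u)$. An edge $ty_j$ with $y_j\in Y\setminus\{y_i\}$ would give the Hamiltonian cycle
\[y_j\ora{Z}x_iS_0x_j\ola{Z}x_{i+1}S'y_j.\]
So neither $a$ nor $t$ has a neighbor in $Y\setminus\{y_i\}$, and \eqref{eq:R} forces $at\in E(G)$. By Claim \ref{c:types}(1), $t$ satisfies \eqref{eq:a}.

It follows that $Z$ is a subgraph of $G[R]$. By Claim \ref{c:S0}, $V(Z)=R$ and no vertex is crossing. Also $N(u)\cap R=X$. Using the paths $S'$ and reversals, we can make any vertex of $S_i$ its first vertex, or its last, independently for each $i\ge1$. The resulting path is still normal, and the resulting $Z$ still lies in $G$. This gives the required Hamiltonian paths of $G[R]$. Since the first vertices are always independent, $V(S_1),\dots,V(S_m)$ are the components of $G[R\setminus X]$. The last assertion follows from \eqref{eq:a} and $I(v)=X$.
\end{proof}

\begin{cla}\label{c:apart}
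If $X'$ is critical and neither of $X,X'$ contains the other, then $R$ and $R'=R(X')$ are anticomplete.
\end{cla}
\begin{proof}
Suppose not. Then there are adjacent vertices $y\in R\setminus(X\cup R')$ and $y'\in R'\setminus(X'\cup R)$. Indeed, if $X\cap X'=\emptyset$, then $R\cap R'=\emptyset$ and any edge between $R$ and $R'$ will do. Otherwise, take $y,y'$ with $I(y)=X$ and $I(y')=X'$, and use Observation \ref{obs:I}(2). Fix $x\in I(y)\setminus X'$.

Let $Y'$ consist of one vertex from each component of $G[R'\setminus X']$, with $y'\in Y'$, and put $T=Y'\setminus R$. By Claim \ref{c:Z} for $X'$, we have $|Y'|=|X'|$, and some $v'\in T$ has $I(v')=X'$. Observation \ref{obs:I}(1) gives $|Y'\cap R|\le|X\cap X'|$, so
\begin{equation}\label{eq:T}
|T|\ge|X'\setminus X|.
\end{equation}
Suppose that distinct $a,b\in T$ have a common neighbor $x'\in X'\setminus X$. If $ya\in E(G)$, then $yb\in E(G)$, since otherwise $xyax'b$ is an induced $P_5$. Passing from $y'$ to $v'$, and from $v'$ to the other vertices of $T$, we find that $T\subseteq N(y)$.

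Let $t\in T$. It lies on $S_0$, and it is not large because $x\notin I(t)$. It is not crossing, and it is not far because its neighbor $y$ is low. Hence $t\in N(u)$. So Observation \ref{obs:rot} applies to $T$ and the path formed by $S_0$ followed by a Hamiltonian path of $G[R]$ from $X$ to $y$. In particular, $t^+$ is a terminal vertex of $S_0$, and it is far by Claim \ref{c:S0}.

Suppose that there is $w_1\in I(t^+)\setminus I(t)$. Then $t^+\notin I$. If $tt^+\in E(G)$, then $w_1t^+tux$ is an induced $P_5$. Otherwise $t$ and $t^+$ have a common neighbor $w_2\in I$, and $w_1t^+w_2tu$ is an induced $P_5$. Therefore $I(t^+)\subseteq I(t)\setminus X\subseteq X'\setminus X$. The same argument with $S_0$ reversed gives $I(t^-)\subseteq X'\setminus X$.

Let $s$ be the first vertex of $T$ on $S_0$. By Observation \ref{obs:rot}, $T^+\cup\{s^-\}$ is independent. Observation \ref{obs:I}(1) now gives $|T|+1\le|X'\setminus X|$, contrary to \eqref{eq:T}.
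\end{proof}

We define the cells to be the sets $R(X)$ for the inclusion-maximal critical sets $X$, together with the sets $\{w\}$ for the vertices $w\in I$ in no critical set. They cover $I$. By Claims \ref{c:Z} and \ref{c:apart}, they are connected, pairwise anticomplete, and satisfy (2). There are at least two, because $|I|\ge2$ and every critical set has a large vertex and so differs from $I$. It remains to prove (1).

\begin{cla}\label{c:clique}
For every cell $L$, the set $N(L)$ is a clique.
\end{cla}
\begin{proof}
Let $H_0$ arise from $G$ by adding all edges of $G^I$ with both ends in $V_0$. Suppose that $H_0$ is Hamiltonian. Adding these edges one at a time, we find a non-Hamiltonian graph $H$ with $G\subseteq H\subseteq H_0$ and a Hamiltonian path of $H$ whose ends $s,t\in V_0$ have a common neighbor in $I$. By Observation \ref{obs:I}(2), we may assume $I(s)\subseteq I(t)$. Choose a maximal $X$ with $I(s)\subseteq X\subseteq I$ such that some Hamiltonian path of $H$ has both ends complete to $X$. If some Hamiltonian path of $H$ had two large ends, their neighborhoods in $I$ would be nested, contrary to maximality. So $X$ is critical. But then $s\in R(X)$ lies in a cell, a contradiction. Thus $H_0$ is not Hamiltonian.

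Note that $N(L)\subseteq V_0$. Any nonadjacent $s,t\in N(L)$ have a common neighbor in $I$. This is clear if $|L|=1$. If $L=R(X)$, then each of $s,t$ has a neighbor in $I\setminus X$. Were $I(s)$ and $I(t)$ disjoint, these neighbors would extend a shortest path from $s$ to $t$ through $L$ to an induced path on at least five vertices. So $I(s)$ and $I(t)$ are nested, and in this case $s,t$ even have a common neighbor $w\in I\setminus X$.

Let $G'$ arise from $G$ by making $N(L)$ a clique. Then $G'\subseteq H_0$, so $G'$ is not Hamiltonian. An induced $P_5$ of $G'$ would contain a new edge $st$ and no other vertex of $N(L)$. We may assume that it contains a subpath $stab$. Either $a,b\in L$ or $a,b\notin N[L]$. In the first case, $swtab$ is an induced $P_5$ of $G$, with $w$ as above. In the second, a shortest path from $s$ to $t$ through $L$, followed by $ab$, is an induced path of $G$ on at least five vertices. Hence $G'$ is $P_5$-free, and so $G'=G$.
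\end{proof}

\begin{cla}
The graph $G[V_0]$ is chordal.
\end{cla}
\begin{proof}
By Claim \ref{c:clique}, $N(w)\cap V_0$ is a clique for every $w\notin V_0$. An induced cycle of length at least six contains an induced $P_5$. If $v_1\cdots v_5v_1$ is an induced cycle in $G[V_0]$, take $w\in I(v_1)$. By symmetry, we may assume that $w$ is adjacent to none of $v_2,v_3,v_4$. Then $wv_1v_2v_3v_4$ is an induced $P_5$.

Suppose that $abcda$ is an induced cycle in $G[V_0]$. Take $w\in I(a)$ and $w'\in I(c)$, and define disjoint cliques
\[Q=(N(w)\setminus N(w'))\cap V_0,\qquad Q'=(N(w')\setminus N(w))\cap V_0.\]
The paths $wabcw'$ and $wadcw'$ are not induced, and neither $w$ nor $w'$ is adjacent to both $b$ and $d$. So we may assume that $a,b\in Q$ and $c,d\in Q'$.

Let $t\in N(a)\setminus N[b]$, and suppose that $tw'\notin E(G)$. Since $tabcw'$ is not induced, $tc\in E(G)$. Hence $t\in V_0$, and so $tw\notin E(G)$. But then $watcw'$ is an induced $P_5$. Thus $tw'\in E(G)$. The cell containing $w'$ has no neighbor of $a$, so $t\in V_0$, and it follows that $t\in Q'$. By symmetry,
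\begin{equation}\label{eq:twin}
N[a]\mathbin{\triangle}N[b]\subseteq Q'\qquad\text{and}\qquad N[c]\mathbin{\triangle}N[d]\subseteq Q.
\end{equation}
The first inclusion shows that any $c\in N(b)\setminus N[a]$ and $d\in N(a)\setminus N[b]$ give the same configuration. So \eqref{eq:twin} holds for all such $c,d$.

Add edges at $a$ and $b$ so that both have closed neighborhood $N[a]\cup N[b]$. The resulting graph $G'$ arises from $G$ by contracting $ab$ and replacing the new vertex by two adjacent twins. Both operations preserve $P_5$-freeness, so $G'$ is Hamiltonian. Choose a Hamiltonian cycle $C$ of $G'$ with as few $Q$--$Q'$ edges as possible. Two such edges traversed in the same direction could be replaced by an edge in $Q$ and an edge in $Q'$. So there are at most two.

Every edge of $C$ outside $G$ is a $Q$--$Q'$ edge, and there is at least one. After renaming, we may assume that $ac\in E(C)$. If $ac$ is the only $Q$--$Q'$ edge of $C$ meeting $\{a,b\}$, interchange $a$ and $b$ on $C$. By \eqref{eq:twin}, this gives a Hamiltonian cycle of $G$. Otherwise there are three possibilities for the second $Q$--$Q'$ edge.
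\begin{itemize}
\item It is $ac'$. Replace $cac'$ by $cc'$ and reinsert $a$ between $b$ and $b^+$. This removes both $Q$--$Q'$ edges.
\item It is $bc$. Replace $acb$ by $ab$ and reinsert $c$ between $d$ and $d^+$, as \eqref{eq:twin} permits. This also removes both $Q$--$Q'$ edges.
\item It is $bc'$ with $c'\ne c$. If $ac'\in E(G)$, interchange $a$ and $b$. If not, then $bc'\in E(G)$ and $c'\ne d$, and we interchange $c$ and $d$. By \eqref{eq:twin}, we obtain a Hamiltonian cycle of $G$.
\end{itemize}
Each outcome is a contradiction.
\end{proof}

Proposition \ref{prop:cells} is now proved.

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:path}}\label{sec:proof}

Both theorems follow from a single statement.

\begin{thm}\label{thm:both}
Let $G$ be a $P_5$-free graph of order at least three, and let $\varepsilon\in\{0,2\}$. If $\varepsilon=2$, assume that $G$ has a universal vertex. Suppose that
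\begin{equation}\label{eq:hyp}
3\,\omega(G-S)-2|S|\le\varepsilon\quad\text{whenever }\omega(G-S)\ge2.
\end{equation}
Then $G$ is Hamiltonian.
\end{thm}

The case $\varepsilon=0$ is Theorem \ref{thm:main}. To deduce Theorem \ref{thm:path}, we may assume $|V(G)|\ge2$. Add $k=\lfloor(h(G)-1)/2\rfloor\ge1$ universal vertices to $G$. The new graph is $P_5$-free, and each of its cutsets contains all the added vertices. Since $h(G)-2k\le2$, it satisfies \eqref{eq:hyp} with $\varepsilon=2$. Deleting the added vertices from a Hamiltonian cycle gives $p(G)\le k$.

\medskip\noindent\textbf{Proof of Theorem \ref{thm:both}.}
Take a counterexample $(G,\varepsilon)$ with as few vertices as possible and, subject to this, as many edges as possible. Adding edges preserves \eqref{eq:hyp} and universal vertices. So Proposition \ref{prop:cells} applies, and we fix the cells and the set $V_0$ that it provides.

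A \emph{region} is a component of $G-K$ for some clique $K\subseteq V_0$. Let $\cJ$ be a family of components of one such graph $G-K$. Let $h(\cJ)$ be the sum of $h(A)$ over $A\in\cJ$, and let $N(\cJ)$, $N[\cJ]$ and $N^*(\cJ)$ be the unions of the corresponding sets. For nonempty $\cJ$, delete $N(\cJ)$ and, from each $A\in\cJ$, a set attaining $h(A)$. Then \eqref{eq:hyp} gives
\begin{equation}\label{eq:cut}
h(\cJ)-2|N(\cJ)|\le
\begin{cases}
\varepsilon-3&\text{if }N[\cJ]\ne V(G),\\
\varepsilon&\text{if }|\cJ|\ge2.
\end{cases}
\end{equation}
Define
\[\delta(\cJ)=h(\cJ)-2|N^*(\cJ)|.\]
This function is supermodular: $\delta(\cJ\cup\cJ')+\delta(\cJ\cap\cJ')\ge\delta(\cJ)+\delta(\cJ')$.

\begin{cla}\label{c:paths}
If $A$ is a region with $N[A]\ne V(G)$, then $2p(A)+1\le h(A)$.
\end{cla}
\begin{proof}
By \eqref{eq:cut}, $\lfloor(h(A)-1)/2\rfloor<|N(A)|$. So the above deduction of Theorem \ref{thm:path}, applied to $G[A]$, uses Theorem \ref{thm:both} only for a graph with fewer vertices than $G$.
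\end{proof}

\begin{cla}\label{c:region}
If a region $A$ is not a cell, then some vertex of $A\cap V_0$ is complete to $N(A)$.
\end{cla}
\begin{proof}
Every cell meeting $A$ lies in $A$ and has a neighbor in $A_0=A\cap V_0$. Since the neighborhoods of cells are cliques, $A_0$ is connected and every vertex of $N(A)$ has a neighbor in $A_0$. Choose $a\in A_0$ with the most neighbors in the clique $N(A)$. If $a$ misses $s\in N(A)$, take a shortest path in $G[A_0]$ from $a$ to a neighbor $a'$ of $s$. As $G[V_0]$ is chordal, every neighbor of $a$ in $N(A)$ is adjacent to $a'$. This contradicts the choice of $a$.
\end{proof}

If $q$ is mixed on a connected set $A$, then $A$ contains an edge $aa'$ with $a\in N(q)$ and $a'\notin N(q)$. Since $G$ is $P_5$-free, it follows that
\begin{equation}\label{eq:mixed}
\text{no vertex is mixed on two anticomplete connected sets.}
\end{equation}

Call a region $A$ \emph{heavy} if there is a family $\cJ\ni A$ of components of $G-N(A)$ such that the set $T=N^*(A)\cup N(\cJ\setminus\{A\})$ satisfies
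\[T\ne N(A)\qquad\text{and}\qquad h(\cJ)>2|T|.\]

\begin{cla}\label{c:mixed}
Let $K\subseteq V_0$ be a clique, and let $\cJ$ be a family of components of $G-K$ with $N^*(\cJ)\ne N(\cJ)$. Then there is $A_{\cJ}\in\cJ$ such that every vertex of $N(\cJ)\setminus N^*(\cJ)$ is mixed on $A_{\cJ}$ and anticomplete to the other members of $\cJ$. Moreover, $N(A_{\cJ})=N(\cJ)$. If $\delta(\cJ)>0$, then $A_{\cJ}$ is heavy.
\end{cla}
\begin{proof}
Take $q\in N(\cJ)\setminus N^*(\cJ)$. It is mixed on some $A\in\cJ$, and by \eqref{eq:mixed} it is anticomplete to the other members. Choose an edge $aa'$ in $A$ as above. If some $k\in K\setminus N(A)$ had a neighbor $d$ in another member of $\cJ$, then $a'aqkd$ would be an induced $P_5$. So $N(A)=N(\cJ)$.

Every vertex of $N(\cJ)\setminus N^*(\cJ)$ is therefore mixed on $A$, and hence anticomplete to the other members. This gives $N^*(\cJ)=N^*(A)\cup N(\cJ\setminus\{A\})$. The members of $\cJ$ are components of $G-N(A)$, so the last assertion follows.
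\end{proof}

\begin{cla}\label{c:heavy}
Distinct heavy regions have distinct neighborhoods.
\end{cla}
\begin{proof}
Suppose that $A\ne B$ are heavy and $N(A)=N(B)=S$. Let $\cJ_A,T_A$ and $\cJ_B,T_B$ be as in the definition. Since $T_A,T_B\ne S$, we have $B\notin\cJ_A$ and $A\notin\cJ_B$. Hence $N(\cJ_A\cap\cJ_B)\subseteq T_A\cap T_B$. By \eqref{eq:mixed}, $T_A\cup T_B=S$. Adding the two defining inequalities gives
\[2\le\bigl(h(\cJ_A\cup\cJ_B)-2|S|\bigr)+\bigl(h(\cJ_A\cap\cJ_B)-2|T_A\cap T_B|\bigr).\]
By \eqref{eq:cut}, the first term is at most $\varepsilon$, and the second is at most $\varepsilon-3$ if $\cJ_A\cap\cJ_B\ne\emptyset$. If $\cJ_A\cap\cJ_B=\emptyset$, the second term is at most $-\varepsilon$, because any universal vertex lies in $T_A\cap T_B$. In both cases the sum is at most $1$, a contradiction.
\end{proof}

\begin{cla}\label{c:K}
There is a clique $K\subseteq V_0$ for which one of the following holds.
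\begin{enumerate}[$(1)$]
\item $K=N(B)$ for a cell $B$ with $|B|\ge2$, and no component of $G-K$ other than $B$ is heavy.
\item $K$ is a maximal clique of $G[V_0]$, no component of $G-K$ is heavy, and no component $A$ with $|A|\ge2$ has $N(A)=K$.
\end{enumerate}
\end{cla}
\begin{proof}
Suppose not. If $K$ is a maximal clique of $G[V_0]$, then by Claim \ref{c:region} every component $A$ of $G-K$ with $N(A)=K$ is a cell. Since (1) and (2) both fail, $G-K$ has a heavy component. In particular, heavy regions exist.

For a heavy region $A$, we choose a clique $K(A)\subseteq V_0$ with $N(A)\subseteq K(A)\subseteq N[A]$. If $A$ is a cell, put $K(A)=N(A)$; here $|A|\ge2$ because $N^*(A)\ne N(A)$. Otherwise, use Claim \ref{c:region} to take a maximal clique of $G[V_0]$ containing $N(A)$ and a vertex of $A$. In either case $G-K(A)$ has a heavy component other than $A$.

By finiteness, there are distinct heavy regions $A_0,\dots,A_{r-1}$ with $r\ge2$ such that $A_{j+1}$ is a component of $G-K(A_j)$ for all $j$ modulo $r$. We may assume that $|N(A_0)|$ is smallest. By Claim \ref{c:heavy}, $N(A_j)\not\subseteq N(A_0)$ for $0<j<r$.

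We have $K(A_0)\subseteq N[A_0]$. Suppose that $0<j<r$ and $K(A_{j-1})\subseteq N[A_0]$. Then $N(A_j)\subseteq N[A_0]$, so $N(A_j)$ meets $A_0$. Thus the clique $K(A_j)$ meets $A_0$ and lies in $N[A_0]$. By induction, $K(A_{r-1})$ meets $A_0$. This is impossible, since $A_0$ is a component of $G-K(A_{r-1})$.
\end{proof}

Fix $K$ as in Claim \ref{c:K}, and let $\cC$ be the family of components of $G-K$. Partition each $A\in\cC$ into $p(A)$ paths. We link these paths through $K$ by means of \emph{tokens}. Each token belongs to some $A\in\cC$ and is placed on a vertex of $N^*(A)$. By Hall's theorem, we can give $g(A)$ tokens to each $A$, with at most $c(x)$ tokens on each $x\in K$, provided that
\begin{equation}\label{eq:Hall}
\sum_{A\in\cJ}g(A)\le\sum_{x\in N^*(\cJ)}c(x)\qquad\text{for all }\cJ\subseteq\cC.
\end{equation}

We grow a linear forest $F$ whose paths have all their ends in $K$. All tokens will lie on $F$, with at most $2-d_F(x)$ on each vertex $x$. Each component of $F$ then carries at most two tokens. So if $A$ has at least three tokens, two of them lie on ends of different components. We may join these ends through an unused path of $A$ and discard the two tokens. We call this \emph{inserting} the path; it preserves the stated properties of $F$. Thus $2k+1$ tokens suffice to insert $k$ paths of $A$, with a token left over. Since $K$ is a clique, the components of $F$ can be concatenated in any order and direction. In particular, if $F$ spans $G$, then $G$ is Hamiltonian.

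\begin{case}
Claim \ref{c:K}(1) holds.
\end{case}

Put $\cC'=\cC\setminus\{B\}$. This family is nonempty, as there are at least two cells. We take $g(B)=0$ and $g(A)=h(A)$ for $A\in\cC'$. By Claim \ref{c:paths}, this many tokens suffice to insert all paths of $A$. By Claim \ref{c:mixed} and \eqref{eq:cut}, every $\cJ\subseteq\cC'$ has $\delta(\cJ)\le0$. Moreover, $\delta(\cJ)\le\varepsilon-3$ if $\cJ\ne\emptyset$ and $N^*(\cJ)=N(\cJ)$.

Suppose first that $N^*(B)=\emptyset$. Then $G$ has no universal vertex, so $\varepsilon=0$. Every vertex of $K$ is mixed on $B$, so \eqref{eq:mixed} gives $\delta(\cJ)\le-3$ for all nonempty $\cJ\subseteq\cC'$. Take $u\in K$ and $X=N(u)\cap B$ from Proposition \ref{prop:cells}(2). Some $s\in K$ has a neighbor in $B\setminus X$, since otherwise $\omega(G-X)\ge|X|+1$, contrary to \eqref{eq:hyp}. Then $s\ne u$, and there is a path from $s$ to $u$ with interior $B$. Let $F$ consist of this path and the other vertices of $K$. Condition \eqref{eq:Hall} holds with $c(s)=c(u)=1$ and $c=2$ elsewhere. Inserting all paths of the members of $\cC'$ makes $F$ spanning, a contradiction.

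Now suppose that $N^*(B)\ne\emptyset$. Let $\cJ_0$ be the union of all $\cJ\subseteq\cC'$ with $\delta(\cJ)=0$. By supermodularity, $\delta(\cJ_0)=0$. There is a vertex $y\in N^*(B)\setminus N^*(\cJ_0)$. This is clear if $\cJ_0=\emptyset$. Otherwise we can take $y\in N(\cJ_0)\setminus N^*(\cJ_0)$, which is complete to $B$ by \eqref{eq:mixed}. So \eqref{eq:Hall} holds with $c(y)=1$ and $c=2$ elsewhere.

Start with the edgeless forest on $K$ and insert all paths of the members of $\cC'$. We obtain a spanning linear forest of $G-B$ in which $y$ has degree at most one. It extends to a Hamiltonian path of $G-B$ from $y$ to some $s\in K$. The vertex $s$ has a neighbor in $B$, and this neighbor is an end of a Hamiltonian path of $G[B]$. As $y$ is complete to $B$, the two paths form a Hamiltonian cycle of $G$, a contradiction.

\begin{case}
Claim \ref{c:K}(2) holds.
\end{case}

No $A\in\cC$ has $N[A]=V(G)$. Indeed, such an $A$ would be a cell by Claim \ref{c:region}, and there is another cell anticomplete to it. So Claim \ref{c:paths} applies to every $A\in\cC$. For nonempty $\cJ\subseteq\cC$, Claim \ref{c:mixed} and \eqref{eq:cut} give
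\begin{equation}\label{eq:delta}
\delta(\cJ)\le
\begin{cases}
0&\text{if }N^*(\cJ)\ne N(\cJ),\\
-1&\text{if }N^*(\cJ)=N(\cJ)\text{ and }N[\cJ]\ne V(G),\\
\varepsilon&\text{otherwise.}
\end{cases}
\end{equation}
If $\delta(\cC)\le0$, then \eqref{eq:Hall} holds with $g=h$ and $c=2$, and inserting all paths shows that $G$ is Hamiltonian. Hence $\delta(\cC)>0$. It follows that $\varepsilon=2$, $N^*(\cC)=K$ and $|\cC|\ge2$. Let $z$ be a universal vertex, which must lie in $K$, and put
\[\delta'(\cJ)=h(\cJ)-2|N^*(\cJ)\setminus\{z\}|.\]
This function is supermodular, and $\delta'(\cJ)=\delta(\cJ)+2$ for $\cJ\ne\emptyset$. Thus $\delta'(\cC)\le4$, and $\delta'(\cJ)\le2$ for $\cJ\ne\cC$.

\begin{cla}\label{c:two}
There are distinct $A,B\in\cC$ such that $\delta'(\cJ)\le0$ for all $\cJ\subseteq\cC\setminus\{A,B\}$.
\end{cla}
\begin{proof}
Let $\cT\subseteq\cC$ be maximal such that $\delta'\le0$ on all its subfamilies. It suffices to show that $|\cC\setminus\cT|\le2$. Suppose that $B_1,B_2,B_3\in\cC\setminus\cT$ are distinct, and choose $\cR_i\subseteq\cT\cup\{B_i\}$ with $\delta'(\cR_i)\ge1$. For $\{i,j,k\}=\{1,2,3\}$, put $\cJ_i=\cR_j\cup\cR_k$.

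Both $\cR_j\cap\cR_k$ and $\cJ_i\cap\cR_i$ lie in $\cT$. So supermodularity gives $\delta'(\cJ_i)\ge2$ and $\delta'(\cR_1\cup\cR_2\cup\cR_3)\ge3$. Hence $\cR_1\cup\cR_2\cup\cR_3=\cC$. Since $B_i\notin\cJ_i$ and $\delta(\cJ_i)\ge0$, we have $N^*(\cJ_i)\ne N(\cJ_i)$ by \eqref{eq:delta}.

Let $D=A_{\cJ_3}$ be given by Claim \ref{c:mixed}. By symmetry we may assume $D\in\cR_1$, so that $D\in\cJ_2$. Take $q\in N(\cJ_2)\setminus N^*(\cJ_2)$. Since $N^*(\cC)=K$, we have
\[q\in N^*(\cR_2)\subseteq N(\cJ_3)=N(D).\]
By Claim \ref{c:mixed}, $A_{\cJ_2}=D$ and $q$ is mixed on $D$. Thus $|D|\ge2$ and $N(D)=N(\cJ_2)\cup N(\cJ_3)=K$, contrary to Claim \ref{c:K}(2).
\end{proof}

Take $A$ and $B$ from Claim \ref{c:two}. Put $g(A)=h(A)-2$, $g(B)=h(B)-2$ and $g=h$ elsewhere. Put $c(z)=0$ and $c=2$ elsewhere. Then \eqref{eq:Hall} follows from Claim \ref{c:two} and the bounds on $\delta'$ stated before it.

Start with the edgeless forest $F$ on $K\setminus\{z\}$. Insert all paths of $A$ except one, $Q_A$, and all paths of $B$ except one, $Q_B$. A token of $A$ remains on some vertex $s$, and a token of $B$ remains on some vertex $t$. If $s$ and $t$ lie in different components of $F$, add the path $sQ_AzQ_Bt$, discard these two tokens, and insert all remaining paths. Then $F$ spans $G$, a contradiction.

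So $s$ and $t$ are the ends of a single component $F_0$ of $F$, possibly with $s=t$. This component contains at most $p(A)+p(B)-1$ vertices of $K$ and carries no other token. Insert all paths of the members of $\cC\setminus\{A,B\}$; this leaves $F_0$ unchanged. Since $z$ is universal, $G-z$ has no Hamiltonian path. Hence the path $Q_AF_0Q_B$ does not span $G-z$, and $F$ has other components. Concatenate them into a path $F_1$ with ends in $K$. As these ends are equal or adjacent, every vertex of $F_1$ is an end of a Hamiltonian path of $G[V(F_1)]$.

Some vertex $x$ of $F_1$ lies in $N^*(A)\cup N^*(B)$. If $\cC=\{A,B\}$, this follows from $N^*(\cC)=K$. Otherwise $\delta(\{A,B\})\le0$, and so
\[|N^*(A)\cup N^*(B)|\ge\tfrac12\bigl(h(A)+h(B)\bigr)\ge p(A)+p(B)+1,\]
whereas at most $p(A)+p(B)$ vertices of $K$ lie outside $F_1$. The vertex $x$ is adjacent to an end of $Q_AF_0Q_B$. Appending a Hamiltonian path of $G[V(F_1)]$ that starts at $x$ gives a Hamiltonian path of $G-z$. This contradiction proves Theorem \ref{thm:both}, and with it Theorems \ref{thm:main} and \ref{thm:path}. \qed

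\end{document}
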